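\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\nCat}{n\mathrm{Cat}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Gr}{{\textstyle\int_{\cC}}}
\newcommand{\Grp}{{\textstyle\int^+_{\cC}}}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*),leftmargin=1.1cm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
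\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Model structures for cartesian fibrations of strict $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Moser and Sarazola's model structure for Grothendieck fibrations to strict $n$-categories, for all $n\leq\omega$. Over any strict $n$-category $\mathcal C$, we construct a left semi-model structure whose fibrant objects are the \emph{cartesian fibrations}. When $\mathcal C$ is an ordinary category, the Grothendieck construction makes it Quillen equivalent to the projective model structure on $[\mathcal C^{\mathrm{op}},n\mathrm{Cat}]$.

We also show that both statements are sharp. A full model structure exists if and only if $n\leq 2$. Strictification fails over $2$-dimensional bases for every $n\geq 2$, and for $n\geq 3$ it fails already over the free-living $2$-cell.
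\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck construction turns a functor $\cC^\op\to\Cat$ into a fibration over $\cC$, and every fibration is equivalent to one of this form. Moser and Sarazola \cite{MS} express this strictification result through model categories. Marking the cartesian morphisms, as Lurie does for $\infty$-categories \cite[Chapter 3]{HTT}, they build a model structure on marked categories over $\cC$ whose fibrant objects are the Grothendieck fibrations. They then prove that the marked Grothendieck construction is a Quillen equivalence with the projective model structure on $[\cC^\op,\Cat]$.

Each of these ingredients has a counterpart for strict $n$-categories, where $1\leq n\leq\omega$. The canonical model structure on $\Cat$ becomes the folk model structure on $\nCat$ \cite{LMW}, whose fibrations are called equifibrations. Grothendieck fibrations become \emph{cartesian fibrations}, which have cartesian lifts of cells of every dimension. One would therefore like both theorems to hold for every $n$ and every base $n$-category. In this paper we extend them to all dimensions, and we prove that the remaining part of this expectation is false.

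Write $\nCat^+_{/\cC}$ for the category of $n$-categories over $\cC$ equipped with a set of marked cells. A \emph{cart-marked fibration} is a cartesian fibration in which exactly the cartesian cells are marked. Recall that a \emph{left semi-model structure} is defined like a model structure, except that the lifting and factorization axioms involving trivial cofibrations are only imposed on maps with cofibrant domain \cite[Definition 2.1]{BW}.

\begin{theoremA}\label{thmA}
Let $1\leq n\leq\omega$ and let $\cC$ be any $n$-category. There is a combinatorial left semi-model structure on $\nCat^+_{/\cC}$ in which
\begin{rome}
\item the cofibrations are the maps whose underlying functor is a folk cofibration,
\item the fibrant objects are the cart-marked fibrations,
\item the weak equivalences between fibrant objects are the equivalences of $n$-categories,
\item the fibrations between fibrant objects are the equifibrations.
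\end{rome}
If $n\leq 2$, it is a model structure.
\end{theoremA}

Over the bases considered in \cite{MS}, strictification holds in every dimension.

\begin{theoremA}\label{thmB}
Let $1\leq n\leq\omega$ and let $\cC$ be an ordinary category. There are Quillen equivalences
\[
\begin{tikzcd}[column sep=large]
{[\cC^\op,\nCat]_{\mathrm{proj}}} \ar[r,shift left=2,"(-)^\flat"] \ar[r,phantom,"\scriptstyle\bot"]
& {[\cC^\op,\nCat^+]_{\mathrm{proj}}} \ar[l,shift left=2,"U"] \ar[r,shift right=2,"\int_\cC"'] \ar[r,phantom,"\scriptstyle\bot"]
& \nCat^+_{/\cC}. \ar[l,shift right=2,"\cT_\cC"']
\end{tikzcd}
\]
The resulting equivalence of homotopy categories is induced by the marked Grothendieck construction $\Grp\colon[\cC^\op,\nCat]\to\nCat^+_{/\cC}$.
\end{theoremA}

For $n=1$ we recover Theorems A and B of \cite{MS}. For $n\geq2$ the functor $\Grp$ is in general not a right adjoint (Remark~\ref{rem:zigzag}), which is why two adjunctions appear.

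Two restrictions remain: Theorem~\ref{thmA} gives only a semi-model structure when $n\geq 3$, and Theorem~\ref{thmB} requires a $1$-dimensional base. Neither can be removed.

\begin{theoremA}\label{thmC}\leavevmode
\begin{enumerate}[leftmargin=1.1cm]
\item Let $3\leq n\leq\omega$ and let $\cC$ be a non-empty $n$-category. No model structure on $\nCat^+_{/\cC}$ satisfies \textup{(ii)--(iv)} of Theorem~\ref{thmA}, whatever its cofibrations.
\item Let $2\leq n\leq\omega$. There are a finite $2$-category $\cC$, cofibrant in $\nCat$, and a cartesian fibration of $n$-categories over $\cC$ which is not equivalent over $\cC$ to the Grothendieck construction of any strict $2$-functor $\cC^\op\to\nCat$. For $n\geq3$, one can take $\cC$ to be the free-living $2$-cell.
\end{enumerate}
\end{theoremA}

As a by-product, the folk model structure on $\nCat$ is not left proper for $n\geq3$.

Several earlier results are close to ours. Over the terminal base, Theorems~\ref{thmA} and~\ref{thmB} are a variant of results of Henry and Loubaton \cite{HL}, who construct left semi-model structures on marked strict $\omega$-categories and compare them with the folk model structure. Buckley \cite{Buckley} relates split $2$-fibrations to strict $2$-functors, and fibred bicategories to trihomomorphisms. Beardsley and Wong \cite{BeW} relate enriched fibrations over an ordinary category to pseudofunctors; their lifts are universal up to isomorphism of homs, whereas ours are so only up to equivalence. We also recall an announcement, by Sarazola and collaborators, of a model structure on marked $2$-categories for cartesian $2$-fibrations, including a comparison with strict $2$-functors. We have not been able to consult it or to compare its definitions with ours, and we claim no priority for the case $n=2$ of Theorems~\ref{thmA} and~\ref{thmB}.

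For weak higher categories, straightening holds over arbitrary bases \cite{AS,Nuiten,Loubaton}; see also \cite{GH}. Those theorems do not yield strict functors into strict $n$-categories, and Theorem~\ref{thmC} shows that the strict theory behaves differently. Our proofs do not use them.

\subsection*{Outline}
Section~\ref{sec:cart} recalls the folk model structure and establishes the properties of cartesian cells that we need. Section~\ref{sec:model} proves Theorem~\ref{thmA}, and Section~\ref{sec:groth} proves Theorem~\ref{thmB}. Sections~\ref{sec:obs1} and~\ref{sec:obs2} contain the counterexamples that give the two parts of Theorem~\ref{thmC}.

\section{Cartesian fibrations of \texorpdfstring{$n$}{n}-categories}\label{sec:cart}

From now on we fix $1\leq n\leq\omega$ and an $n$-category $\cC$. All higher categories and functors are strict. In this section we define cartesian cells, and show that they are invariant and unique up to homotopy. We start with some recollections.

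\begin{notation}
An $n$-category is an $\omega$-category whose cells of dimension $>n$ are identities, and we set $\omega-k=\omega$. Composition along $j$-cells is written $\ast_j$, in the order of function composition, and $\ast_0$ is also written by juxtaposition. In composites we identify a cell with its iterated identities.

The $n$-categories $D_k$ and $\partial D_k$ corepresent $k$-cells and parallel pairs of $(k-1)$-cells, with $\partial D_0=\emptyset$. Given $\beta\colon\partial D_k\to X$, we write $X(\beta)$ for the iterated hom whose objects are the $k$-cells with boundary $\beta$; for $k=0$ it is $X$. The suspension $\Sigma K$ has two objects $0,1$, with $\Sigma K(0,1)=K$ and no other non-identity cells.
\end{notation}

\begin{defn}
The \textbf{reversible} cells of $X$ form the largest class of cells such that, for each $u\colon x\to y$ in the class, there are a cell $v\colon y\to x$ and cells in the class from the two composites of $u$ and $v$ to the identities. We write $x\sim y$ if there is a reversible cell $x\to y$. A functor $g\colon X\to Y$ is
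\begin{rome}
\item an \textbf{equivalence} if every $X(\beta)\to Y(g\beta)$ is surjective on objects up to $\sim$,
\item an \textbf{equifibration} if every reversible cell $gx\to y$ lifts to a reversible cell with source $x$.
\end{rome}
\end{defn}

We use the following facts from \cite[\S4]{LMW}. The relation $\sim$ is a congruence. Reversible cells are closed under composition and preserved by functors. Composition with a reversible $1$-cell is an equivalence between homs. If $g$ is an equivalence and $x,x'$ are parallel cells with $gx\sim gx'$, then $x\sim x'$. We write $hX$ for the category of objects of $X$ and $\sim$-classes of $1$-cells, so that a $1$-cell is reversible exactly when it is invertible in $hX$.

\begin{theorem}[\cite{LMW,FHM,Lack}]
For $0\leq n\leq\omega$, there is a combinatorial model structure on $\nCat$, the \emph{folk model structure}, in which
\begin{rome}
\item the weak equivalences are the equivalences,
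\item the cofibrations are generated by the maps $\partial D_k\to D_k$ for $k\geq0$,
\item the fibrations are the equifibrations.
\end{rome}
It has generating trivial cofibrations with cofibrant domains. It is right proper, as all objects are fibrant, and it is left proper when $n\leq2$.
\end{theorem}

Unqualified cofibrations and trivial fibrations refer to this model structure. Note that passing to homs preserves equivalences and equifibrations, and that $\Sigma$ preserves equivalences and cofibrations. We also need the $\omega$-category of reversible cylinders.

\begin{theorem}[{\cite[\S4 and Appendix A]{LMW}}]\label{thm:gamma}
There is an endofunctor $\Gamma$ of $\omega\Cat$ preserving finite products, together with a natural structure of internal category $\Gamma X\rightrightarrows X$, such that
\begin{rome}
\item the objects of $\Gamma X$ are the reversible $1$-cells of $X$,
\item for every equivalence $g\colon X\to Y$, the functor $X\times_Y\Gamma Y\to Y$ sending a pair $(a,\,V\colon ga\rightsquigarrow b)$ to $b$ is a trivial fibration.
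\end{rome}
\end{theorem}

Here $V\colon a\rightsquigarrow b$ denotes a cell of $\Gamma X$ with internal source $a$ and internal target $b$. We write $\iota a\colon a\rightsquigarrow a$ for the unit, and $V;V'$ for the concatenation of $V$ followed by $V'$. The homs of $\Gamma X$ are fibre products of homs of $X$ and of their images under $\Gamma$, and $\Gamma$ fixes sets. By induction, $\Gamma$ preserves $n$-categories. The next construction is a variant of M\'etayer's cylinders \cite{Metayer}.

\begin{constr}
For an $n$-category $X$, let $\Ar(X)$ be the $n$-category whose objects are the $1$-cells of $X$, and whose hom from $u\colon x\to y$ to $u'\colon x'\to y'$ is
\[ X(x,x')\times_{X(x,y')}\Gamma(X(x,y'))\times_{X(x,y')}X(y,y'). \]
Its cells are triples $(a,V,b)$ with $V\colon u'a\rightsquigarrow bu$. Identities are $(1,\iota u,1)$, and composition is
\[ (a',V',b')(a,V,b)=(a'a,\ V'a\,;\,b'V,\ b'b), \]
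where $V'a=\Gamma(\ast_0)(V',\iota a)$ and $b'V=\Gamma(\ast_0)(\iota b',V)$. By naturality of concatenation, both bracketings of a triple composite have middle term $V''a'a\,;\,b''V'a\,;\,b''b'V$.

This construction is functorial in $X$. There are source and target functors $\mathsf s,\mathsf t\colon\Ar(X)\to X$, with a common section $a\mapsto(a,\iota a,a)$. We write $\Ar^\sim(X)$ for the full subcategory on the reversible $1$-cells.
\end{constr}

\begin{lem}\label{lem:Ar}
Let $X$ be an $n$-category.
\begin{rome}
\item Let $P\subseteq\Ar(X)$ be a full subcategory on which $\mathsf t$ is surjective on objects. Suppose that $u'_*\colon X(x,x')\to X(x,y')$ is an equivalence for all $u\colon x\to y$ and $u'\colon x'\to y'$ in $P$. Then $\mathsf t\colon P\to X$ is a trivial fibration.
\item The functors $\mathsf s,\mathsf t\colon\Ar^\sim(X)\to X$ are equal in $\Ho(\nCat)$.
\item Every reversible $1$-cell $D_1\to X$ factors through a cofibration $D_1\to K$ such that $K\to D_0$ is an equivalence.
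\end{rome}
\end{lem}

\begin{proof}
In (i), the functor $P(u,u')\to X(y,y')$ is a pullback of the trivial fibration that Theorem~\ref{thm:gamma} associates to $u'_*$. So $\mathsf t$ is surjective on objects and a trivial fibration on homs. This applies to $P=\Ar^\sim(X)$, and (ii) follows because $\mathsf s$ and $\mathsf t$ have a common section.

For (iii), let $u\colon x\to y$ be reversible. The fibre of $\mathsf t\colon\Ar^\sim(X)\to X$ over $y$ is equivalent to $D_0$. It contains the $1$-cell $(u,\iota u,1_y)\colon u\to1_y$, which $\mathsf s$ sends to $u$. Factor the corresponding map from $D_1$ to this fibre as a cofibration followed by a trivial fibration.
\end{proof}

We now define cartesian fibrations. As in the weak setting \cite{Nuiten}, the variance alternates with the dimension; other conventions are obtained by reversing cells.

\begin{defn}
Let $p\colon E\to\cC$ be an equifibration. A $1$-cell $f\colon x\to y$ of $E$ is \textbf{cartesian} if, for every object $z$, the functor
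\[ \kappa_{f,z}=(f_*,p)\colon E(z,x)\to E(z,y)\times_{\cC(pz,py)}\cC(pz,px) \]
is an equivalence. It is \textbf{cocartesian} if it becomes cartesian upon reversing the $1$-cells of $E$ and $\cC$. A $k$-cell of $E$ is a $1$-cell of $E(\beta)$ for a unique $\beta\colon\partial D_{k-1}\to E$. We call it \textbf{cartesian} if, with respect to $E(\beta)\to\cC(p\beta)$, this $1$-cell is cartesian for $k$ odd, and cocartesian for $k$ even.

The equifibration $p$ is a \textbf{cartesian fibration} if, for all $k\geq1$,
\begin{rome}
\item for every $(k-1)$-cell $y$ of $E$, every $k$-cell of $\cC$ with target $py$ has a cartesian lift with target $y$, where ``target'' is replaced by ``source'' for $k$ even,
\item cartesian $k$-cells are closed under $\ast_j$ for all $j<k$.
\end{rome}
\end{defn}

For $n=1$ these are the Grothendieck fibrations. We write $E_c$ for the fibre of $p$ over an object $c$, and $E(x,y)_h$ for the fibre of $E(x,y)\to\cC(px,py)$ over a $1$-cell $h$. Since $\kappa_{f,z}$ is a map between equifibrations over $\cC(pz,px)$, a cartesian $1$-cell $f$ induces equivalences
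\begin{equation}\label{eq:fibre}
f_*\colon E(z,x)_h\to E(z,y)_{(pf)h}\qquad\text{for all } h\colon pz\to px.
\end{equation}

\begin{lem}\label{lem:rev}
A cell lying over a strictly invertible cell, such as an identity, is cartesian if and only if it is reversible. For every $n$-category $Z$, the projection $\cC\times Z\to\cC$ is a cartesian fibration, whose cartesian cells are those with reversible second component.
\end{lem}

\begin{proof}
Passing to iterated homs and duals, it suffices to identify the cartesian $1$-cells. If $pf$ is invertible, then $\kappa_{f,z}$ is isomorphic to $f_*\colon E(z,x)\to E(z,y)$. These maps are equivalences when $f$ is reversible, and the converse is the Yoneda lemma in $hE$. For a $1$-cell $(h,f)$ of $\cC\times Z$, the maps $\kappa$ are products of $f_*$ with an identity, and the same argument applies. Cartesian lifts are then given by the cells $(h,1)$.
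\end{proof}

We regard a $k$-cell of $E$ as a map $D_k\to E$ in the slice model category $\nCat_{/\cC}$, whose fibrant objects are the equifibrations.

\begin{lem}\label{lem:inv}
Let $E$ and $E'$ be equifibrations over $\cC$.
\begin{rome}
\item An equivalence $g\colon E\to E'$ over $\cC$ preserves and reflects cartesian cells.
\item If $g$ is a trivial fibration and $E'$ is a cartesian fibration, then so is $E$.
\item A cell of $E$ which is homotopic over $\cC$ to a cartesian cell is cartesian.
\end{rome}
\end{lem}

\begin{proof}
By Brown's factorization lemma, in (i) we may assume that $g$ is a trivial fibration. It is then a trivial fibration on iterated homs, so it suffices to consider a $1$-cell $f$. The maps $\kappa_{f,z}$ and $\kappa_{gf,gz}$ are related by trivial fibrations on their domains and codomains, and $g$ is surjective on objects. This proves (i). Item (ii) follows by lifting against the cofibrations $D_{k-1}\to D_k$. Item (iii) follows by applying (i) to the two projections of a path object for $E$ in $\nCat_{/\cC}$.
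\end{proof}

\begin{prop}\label{prop:unique}
Let $f,f'$ be cartesian $k$-cells of an equifibration $p\colon E\to\cC$ with $pf=pf'$. Suppose they have the same target if $k$ is odd, and the same source if $k$ is even. Then $f,f'\colon D_k\to E$ are homotopic under $D_{k-1}$ and over $\cC$.
\end{prop}

\begin{proof}
First let $k=1$, and write $f\colon x\to y$, $f'\colon x'\to y$, and $pf=h\colon c\to d$. By \eqref{eq:fibre}, both $f$ and $f'$ represent the presheaf on $hE_c$ sending $z$ to the set of $\sim$-classes of objects of $E(z,y)_h$. Hence there is a reversible $u\colon x'\to x$ in $E_c$ such that $fu\sim f'$ in $E(x',y)_h$.

Call two lifts of $h$ \emph{linked} if they are the restrictions of a functor $V\to E$ along two sections of an equivalence $V\to D_1$, where the sections agree on the target object and $V\to E$ lies over $V\to D_1\xrightarrow{h}\cC$. Two sections of an equivalence are equal in the homotopy category, so linked cells are homotopic under $D_0$ and over $\cC$.

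Lemma~\ref{lem:Ar}(iii), applied to a reversible cell $fu\to f'$, gives $K\to E(x',y)_h$, and $V=\Sigma K$ links $fu$ to $f'$. (If $n=1$, these cells are equal.) Applied to $u$, it gives $K'\to E_c$. Let $V=K'\sqcup_{D_0}D_1$ be obtained by attaching an arrow out of the target of the chosen $1$-cell of $K'$, and send this arrow to $f$. The map $D_1\to V$ is a pushout of the trivial cofibration $D_0\to K'$, so its retraction collapsing $K'$ is an equivalence. Thus $V$ links $f$ to $fu$.

For general $k\leq n$, apply this argument or its dual to $E(\beta)\to\cC(p\beta)$, and apply $\Sigma^{k-1}$ to the two equivalences $V\to D_1$ and their sections. For $k>n$ there is nothing to prove.
\end{proof}

\section{Model structure for cartesian fibrations}\label{sec:model}

This section proves Theorem~\ref{thmA}. As in \cite{GMSV,MS}, we first describe the intended fibrant objects by anodyne extensions. For $n\geq 3$, however, anodyne replacements can only be trusted on cofibrant objects. We therefore define the weak equivalences through the homotopy category of $\nCat_{/\cC}$.

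\begin{defn}
A \textbf{marked $n$-category} is an $n$-category with a set of cells of positive dimension, called \textbf{marked}, which contains the identities. Functors preserving marked cells are called \textbf{marked}. This defines a category $\nCat^+$, and $\nCat^+_{/\cC}$ denotes its slice over $\cC$ with all cells marked. A \textbf{cart-marked fibration} is a cartesian fibration marked by its cartesian cells. A \textbf{marked equifibration} is a marked functor between cart-marked fibrations whose underlying functor is an equifibration.
\end{defn}

When listing marked cells we omit the identities. We write $X^\flat$ for the minimal marking, and $D_k^+$ for $D_k$ with its top cell marked. The category $\nCat^+_{/\cC}$ is locally finitely presentable, and its terminal object $\cC$ is a cart-marked fibration. Limits and colimits are computed on underlying $n$-categories. A cell of a limit is marked if all its projections are, and a colimit is marked by the images of the marked cells.

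\begin{defn}
A map in $\nCat^+_{/\cC}$ is a \textbf{marked cofibration} if its underlying functor is a cofibration. It is a \textbf{marked trivial fibration} if its underlying functor is a trivial fibration and reflects marked cells.
\end{defn}

Let $I$ be the set of all maps $\partial D_k^\flat\to D_k^\flat$ and $D_k^\flat\to D_k^+$ over $\cC$. The maps with the right lifting property against $I$ are the marked trivial fibrations. Any underlying lift against such a map is marked, so $I$ generates the marked cofibrations.

To express that a cell is cartesian, we use the description of weak equivalences by lifting up to relative homotopy, as in \cite{DI}.

\begin{constr}\label{constr:tri}
For a functor $\phi\colon K\to L$, let $\Tri(\phi)$ have objects $0,1,2$ and homs
\[ \Tri(\phi)(0,1)=K,\qquad\Tri(\phi)(1,2)=\{f\},\qquad\Tri(\phi)(0,2)=L, \]
with composition given by $\phi$ and no other non-identity cells. A functor $\Tri(\phi)\to E$ consists of an object $z$, a $1$-cell $f\colon x\to y$, and a commutative square from $\phi$ to $f_*\colon E(z,x)\to E(z,y)$.

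For each generating cofibration $S\to D$ of $(n-k)\Cat$, factor the codiagonal as a cofibration $(i_0,i_1)\colon D\sqcup_SD\to Z$ followed by a trivial fibration $Z\to D$. The maps $S\to D$ and $i_1$ induce a functor
\begin{equation}\label{eq:tri}
\Tri(S\to D)\to\Tri(i_0\colon D\to Z).
\end{equation}
It is a pushout of $\Sigma S\to\Sigma D$ followed by a pushout of $\Sigma(D\sqcup_SD)\to\Sigma Z$, hence a cofibration. Similarly, $\Tri(K\to L)$ is obtained from $D_0\sqcup D_1$ by pushouts of $\Sigma\emptyset\to\Sigma K$ and $\Sigma K\to\Sigma L$, so the domain of \eqref{eq:tri} is cofibrant.
\end{constr}

\begin{defn}
An \textbf{anodyne extension} is a transfinite composite of pushouts of the following maps over $\cC$, where $k$ ranges over the integers with $1\leq k\leq n$:
\begin{enumerate}[label=(A\arabic*),leftmargin=1.3cm]
\item the generating trivial cofibrations of $\nCat$, minimally marked,
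\item the inclusion $D_{k-1}^\flat\to D_k^+$ of the target for $k$ odd, and of the source for $k$ even,
\item the $(k-1)$-fold suspension of \eqref{eq:tri} for $k$ odd, and of \eqref{eq:tri} with its $1$-cells reversed for $k$ even, where the $k$-cell $f$ is marked on both sides,
\item the map $(V_k,\{e_0\})\to(V_k,\{e_0,e_1\})$, where $V_k$ is a fixed cylinder object for $D_k$ with ends $e_0,e_1$, and $V_k\to\cC$ is required to factor through the projection $V_k\to D_k$,
\item the map $(D_k\sqcup_{D_j}D_k,\{f,g\})\to(D_k\sqcup_{D_j}D_k,\{f,g,g\ast_jf\})$ for $j<k$, where $(g,f)$ is the universal $\ast_j$-composable pair.
\end{enumerate}
All of these generators are marked cofibrations with cofibrant domain.
\end{defn}

\begin{prop}\label{prop:anodyne}
Marked equifibrations have the right lifting property against anodyne extensions. An object $E$ of $\nCat^+_{/\cC}$ is a cart-marked fibration if and only if $E\to\cC$ has this lifting property.
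\end{prop}

\begin{proof}
Let $g\colon E\to E'$ be a marked equifibration. It lifts against (A1) by definition, against (A4) by Lemma~\ref{lem:inv}(iii), and against (A5) because cartesian cells of $E$ compose. For the other two families, assume by duality that $k$ is odd.

For (A2), we are given a cell $y$ of $E$ and a cartesian cell $f'$ of $E'$ with target $gy$. Choose a cartesian cell $f$ of $E$ with target $y$ and the same image in $\cC$ as $f'$. By Proposition~\ref{prop:unique}, there is a left homotopy from $gf$ to $f'$ under $D_{k-1}$ and over $\cC$. Lift it along $g$, starting at $f$. Its other end is a lift of $f'$ with target $y$, which is cartesian by Lemma~\ref{lem:inv}(iii).

For (A3), pass to iterated homs, so that $f\colon x\to y$ is a $1$-cell and both $f$ and $gf$ are cartesian. Put $G=E(z,x)$, $H=E(z,y)$, $G'=E'(gz,gx)$ and $H'=E'(gz,gy)$. The equivalence $\kappa_{f,z}$ factors as
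\[ G\to H\times_{H'}G'\to H\times_{\cC(pz,py)}\cC(pz,px). \]
The second map is a pullback of $\kappa_{gf,gz}$ along an equifibration. By right properness, both maps are equivalences.

A lifting problem consists of maps $a\colon S\to G$, $b\colon D\to H$, $a'\colon D\to G'$ and $\zeta'\colon Z\to H'$ with
\[ b|_S=f_*a,\qquad a'|_S=ga,\qquad\zeta'i_0=(gf)_*a',\qquad\zeta'i_1=gb. \]
As $i_1$ is a trivial cofibration, $\zeta'$ lifts to $\zeta_1\colon Z\to H$ with $\zeta_1i_1=b$. Among objects under $S$ and over $G'$, the object $D$ is cofibrant and $G\to H\times_{H'}G'$ is a weak equivalence between fibrant objects. So there is $\bar a\colon D\to G$, extending $a$ and lifting $a'$, whose image is homotopic to $(\zeta_1i_0,a')$. Consequently, the maps
\[ (f_*\bar a,b),\ (\zeta_1i_0,\zeta_1i_1)\colon D\sqcup_SD\to H \]
are homotopic over $H'$. The second extends to $Z$ over $H'$. By the homotopy extension property, so does the first. This extension and $\bar a$ solve the lifting problem.

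Taking $E'=\cC$ shows that cart-marked fibrations have the lifting property. Conversely, suppose that $p\colon E\to\cC$ has it. By (A1), $p$ is an equifibration. Let $f$ be a marked cell, which we again view as a $1$-cell $x\to y$. Take $a\colon S\to E(z,x)$ and a cell $(b,a')$ of the codomain of $\kappa_{f,z}$ with boundary $\kappa_{f,z}a$. Lift against (A3), with $\zeta'$ the constant homotopy at $pb$. This gives a cell $\bar a$ with boundary $a$, and a map from $Z$ to the codomain of $\kappa_{f,z}$ with ends $\kappa_{f,z}\bar a$ and $(b,a')$. The two ends of $Z$ are parallel and identified by the equivalence $Z\to D$, so $\kappa_{f,z}\bar a\sim(b,a')$. Hence marked cells are cartesian.

Now (A2) provides marked cartesian lifts. By Proposition~\ref{prop:unique}, every cartesian cell is homotopic over $\cC$ to one of these, and so it is marked by (A4). Finally, (A5) shows that cartesian cells compose.
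\end{proof}

\begin{rem}\label{rem:path}
It follows that cart-marked fibrations are closed under products in $\nCat^+_{/\cC}$. Given one such $E$, choose a path object $E\to PE\to E\times_\cC E$ in $\nCat_{/\cC}$ and mark the cartesian cells of $PE$. By Lemma~\ref{lem:inv}, both maps are marked, the second is a marked equifibration, and both projections $PE\to E$ reflect marked cells.
\end{rem}

We now turn to the weak equivalences.

\begin{defn}
Let $X$ be an object of $\nCat^+_{/\cC}$ and $E$ a cart-marked fibration. A morphism $\phi\colon X\to E$ of $\Ho(\nCat_{/\cC})$ is \textbf{marked} if, for every marked cell $x\colon D_k\to X$, the composite $\phi x$ is represented by a cartesian cell. Let $[X,E]^+$ be the set of such morphisms. A map $X\to Y$ in $\nCat^+_{/\cC}$ is a \textbf{marked weak equivalence} if $[Y,E]^+\to[X,E]^+$ is bijective for every cart-marked fibration $E$.
\end{defn}

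The condition on $\phi x$ is automatic when $x$ is an identity. By Lemma~\ref{lem:inv}(iii), a functor represents a marked morphism exactly when it is a marked functor. Marked weak equivalences are closed under retracts and satisfy $2$-out-of-$6$.

\begin{lem}\label{lem:we}
Let $w\colon X\to Y$ be a map in $\nCat^+_{/\cC}$.
\begin{rome}
\item If $w$ is an equivalence and every marked non-identity cell of $Y$ is the image of a marked cell, then $w$ is a marked weak equivalence. This applies to marked trivial fibrations.
\item If $X$ and $Y$ are cart-marked fibrations, then $w$ is a marked weak equivalence if and only if it is an equivalence. In this case its inverse in $\Ho(\nCat_{/\cC})$ is marked.
\end{rome}
\end{lem}

\begin{proof}
In (i), $w$ is invertible in $\Ho(\nCat_{/\cC})$, and $\phi$ is marked if and only if $\phi w$ is. For (ii), cart-marked fibrations and marked morphisms form a subcategory of $\Ho(\nCat_{/\cC})$. By the Yoneda lemma, $w$ is a marked weak equivalence exactly when it is invertible in this subcategory, which forces it to be an equivalence. Conversely, an equivalence reflects cartesian cells, so its inverse is marked.
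\end{proof}

Call a marked cofibration \textbf{acyclic} if it has the left lifting property against marked equifibrations. Acyclic maps are closed under pushout and transfinite composition, and include the anodyne extensions. Call an object \textbf{admissible} if it is cofibrant or if $n\leq2$.

\begin{prop}\label{prop:acyclic}
A marked cofibration $i\colon A\to B$ with admissible domain is a marked weak equivalence if and only if it is acyclic.
\end{prop}

\begin{proof}
\emph{Step 1: if $A$ is cofibrant and $i$ is acyclic, then $i$ is a marked weak equivalence.} Here $[A,E]^+$ and $[B,E]^+$ consist of right homotopy classes of marked functors. Lifting against $E\to\cC$ shows that $i^*$ is surjective. By Remark~\ref{rem:path}, a homotopy $A\to PE$ between marked functors is marked, and lifting against $PE\to E\times_\cC E$ shows that $i^*$ is injective.

\emph{Step 2: the statement holds for $i$ whenever all anodyne extensions out of $A$ and out of $B$ are marked weak equivalences.} By the small object argument, choose anodyne extensions $A\to A'$ and $A'\sqcup_AB\to B'$ into cart-marked fibrations. Then $B\to B'$ is anodyne and $i'\colon A'\to B'$ is a marked cofibration. By Lemma~\ref{lem:we}(ii), $i$ is a marked weak equivalence if and only if $i'$ is an equivalence.

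If $i$ is acyclic, so is $i'$. Lifting against $A'\to\cC$ gives a retraction $r$ of $i'$, and lifting against $PB'\to B'\times_\cC B'$ gives a homotopy from $i'r$ to the identity. So $i'$ is an equivalence.

Conversely, suppose that $i'$ is an equivalence, and consider a lifting problem of $i$ against a marked equifibration $g\colon E\to E'$. Extend $B\to E'$ to $B'$, and then lift $A\to A'$ against $g$. This produces a lifting problem of $i'$ against $g$, which has a solution $\ell\colon B'\to E$ in $\nCat_{/\cC}$. Both $\ell i'$ and the homotopy inverse of $i'$ are marked, so $\ell$ is marked. Its restriction to $B$ solves the original problem.

Steps 1 and 2 prove the statement for cofibrant $A$. By Step 2, the following completes the proof.

\emph{Step 3: if $\nCat$ is left proper, every anodyne extension is a marked weak equivalence.} Let $(X_\alpha)_{\alpha\leq\lambda}$ be a continuous chain of pushouts of generators. We construct a continuous chain $(X'_\alpha)$ of acyclic maps between cofibrant objects, with compatible marked trivial fibrations $X'_\alpha\to X_\alpha$. Start with any cofibrant replacement of $X_0$. At limit ordinals take colimits; this is possible since the maps of $I$ have finitely presentable domains and codomains.

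Suppose that $X_{\alpha+1}=X_\alpha\sqcup_KL$. As $K$ is cofibrant, the attaching map lifts to $X'_\alpha$. The map $X'_\alpha\sqcup_KL\to X_{\alpha+1}$ is an equivalence by left properness, hence a marked weak equivalence by Lemma~\ref{lem:we}(i). Factor it as a marked cofibration followed by a marked trivial fibration $X'_{\alpha+1}\to X_{\alpha+1}$. The first factor is acyclic by the cofibrant case, and hence so is $X'_\alpha\to X'_{\alpha+1}$.

Now $X'_0\to X'_\lambda$ is a marked weak equivalence by Step 1, and so is $X_0\to X_\lambda$ by $2$-out-of-$3$.
\end{proof}

The remaining argument is that of Smith's theorem, in the form adapted to semi-model structures by Batanin and White \cite[\S3]{BW}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $W$ be the class of marked weak equivalences. The small object argument gives accessible functors $Q$ and $R$, with a marked trivial fibration $QX\to X$ out of a cofibrant object and an anodyne extension $X\to RX$ into a cart-marked fibration. By Lemma~\ref{lem:we} and Proposition~\ref{prop:acyclic}, a map $w$ lies in $W$ exactly when $RQw$ is an equivalence. The weak equivalences of a combinatorial model category form an accessible and accessibly embedded subcategory of the arrow category, and this property passes to preimages under accessible functors \cite[Corollaries A.2.6.5 and A.2.6.6]{HTT}. Hence there is a set $W_0\subseteq W$ such that every square from a map of $I$ to a map of $W$ factors through a map of $W_0$.

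For each square from $K\to L$ in $I$ to $M\to N$ in $W_0$, choose factorizations
\[ K\to M'\to M\qquad\text{and}\qquad L\sqcup_KM'\to N'\to N \]
into a marked cofibration followed by a marked trivial fibration. Let $J$ be the set of the resulting maps $M'\to N'$. They are marked cofibrations in $W$ with cofibrant domain, and so they are acyclic. Define the fibrations to be the maps with the right lifting property against $J$.

Every square from a map of $I$ to a map of $W$ factors through a map of $J$. Therefore a fibration in $W$ is a marked trivial fibration, and the converse holds by Lemma~\ref{lem:we}(i). This gives the lifting and factorization axioms for cofibrations and trivial fibrations. Relative $J$-cell complexes are acyclic, so those with admissible domain lie in $W$. This gives the other factorization for maps with admissible domain. By the retract argument, a trivial cofibration with admissible domain is a retract of a relative $J$-cell complex, and so it lifts against fibrations. We obtain a left semi-model structure, which is a model structure when $n\leq 2$.

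Item (i) holds by construction. The generators (A1)--(A5) are trivial cofibrations with cofibrant domain. Hence fibrant objects are cart-marked fibrations by Proposition~\ref{prop:anodyne}, and fibrations are equifibrations. Conversely, marked equifibrations are fibrations because the maps of $J$ are acyclic. This proves (ii) and (iv), and (iii) is Lemma~\ref{lem:we}(ii).
\end{proof}

\section{The marked Grothendieck construction}\label{sec:groth}

In this section $\cC$ is an ordinary category, and we prove Theorem~\ref{thmB}. We equip $\nCat^+$ with the structure of Theorem~\ref{thmA} over the terminal base. By Lemma~\ref{lem:rev}, its fibrant objects are the $n$-categories $Z^\natural$ marked by their reversible cells.

\begin{rem}
The category $[\cC^\op,\nCat^+]$ has a projective left semi-model structure, with level-wise weak equivalences and fibrations, which is a model structure for $n\leq2$. Indeed, take as generators the copowers of the maps of $I$ and of $J$ by the representables $\cC(-,c)$. Cofibrant diagrams are level-wise cofibrant, and relative cell complexes for the second set are level-wise acyclic. The axioms then follow from Proposition~\ref{prop:acyclic} by the small object and retract arguments, as above.

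As usual, an adjunction $L\dashv R$ is \emph{Quillen} if $R$ preserves fibrations and trivial fibrations. It is a \emph{Quillen equivalence} if moreover, for $X$ cofibrant and $Y$ fibrant, a map $LX\to Y$ is a weak equivalence exactly when its transpose is.
\end{rem}

\begin{defn}\label{def:groth}
Let $G\colon\cC^\op\to\nCat^+$ be a functor, and write $f^*=Gf$. The \textbf{Grothendieck construction} $\Gr G$ has as objects the pairs $(c,x)$ with $x\in Gc$, and homs
\[ (\Gr G)((c,x),(d,y))=\coprod_{f\colon c\to d}Gc(x,f^*y), \]
with composition $(g,\varphi)(f,\psi)=(gf,f^*(\varphi)\psi)$. A cell $(f,\psi)$ is marked if $\psi$ is. Projection to the first coordinate makes $\Gr G$ an object of $\nCat^+_{/\cC}$. For $F\colon\cC^\op\to\nCat$, the \textbf{marked Grothendieck construction} is $\Grp F=\Gr F^\natural$.
\end{defn}

\begin{constr}
For $p\colon X\to\cC$ in $\nCat^+_{/\cC}$, let $\cT_\cC X(c)=(c\downarrow\cC)\times_\cC X$. Its cells are pairs $(h,x)$, where $x$ is a cell of $X$ with $0$-source $x_0$ and $h\colon c\to px_0$. Such a cell is marked if $x$ is. Precomposition makes $\cT_\cC X$ a functor $\cC^\op\to\nCat^+$.

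We have $\cT_\cC\dashv\Gr$. Indeed, a map $X\to\Gr G$ with second coordinate $\phi$ corresponds to the natural transformation $(h,x)\mapsto h^*\phi(x)$, and $\phi$ is recovered by taking $h$ to be an identity.
\end{constr}

\begin{prop}\label{prop:quillen}
The adjunction $\cT_\cC\dashv\Gr$ is a Quillen adjunction.
\end{prop}

\begin{proof}
The formula for the homs shows that $\Gr$ preserves trivial fibrations, so $\cT_\cC$ preserves cofibrations.

Next, $\Gr$ sends a level-wise equifibration $\alpha\colon G\to G'$ to an equifibration. On homs this is clear. A $1$-cell $(f,\psi)$ is reversible exactly when $f$ is invertible and $\psi$ is reversible, since $h(\Gr G')$ is the ordinary Grothendieck construction of $hG'$. If such a cell has source $(c,\alpha x)$, lift $\psi$ to a reversible $\bar\psi\colon x\to x'$. Then $(f,\bar\psi)$, with target $(d,(f^{-1})^*x')$, is a reversible lift. In particular $\Gr G\to\cC$ is an equifibration.

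A cell $(f,\psi)$ is cartesian exactly when $\psi$ is reversible. In dimensions $\geq2$ this is Lemma~\ref{lem:rev}. For a $1$-cell $(c,x)\to(d,y)$, the map $\kappa$ at $(b,z)$ is the coproduct, over $h\colon b\to c$, of the maps
\[ (h^*\psi)_*\colon Gb(z,h^*x)\to Gb(z,h^*f^*y), \]
and we argue as in that lemma. Such cells compose and include the lifts $(f,1)$. So $\Gr G$ is a cart-marked fibration when $G$ is level-wise fibrant, and $\Gr$ preserves fibrations between fibrant objects.

Let $A\to B$ be the image under $\cT_\cC$ of a trivial cofibration with cofibrant domain. It lifts against fibrations between fibrant objects. Choose a fibrant replacement $B\to B'$, and factor $A\to B'$ as a trivial cofibration $A\to A'$ followed by a fibration. A lift $B\to A'$ exists, and $2$-out-of-$6$ shows that $A\to B$ is a weak equivalence. In particular $\cT_\cC$ sends $J$ to trivial cofibrations with cofibrant domain, so $\Gr$ preserves fibrations.
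\end{proof}

The key step is to recognize $\cT_\cC E(c)$ as a model for the fibre $E_c$. It rests on the following lemma, which says that inverting the counit of a coreflection recovers the coreflective subcategory.

\begin{lem}\label{lem:coreflective}
Let $X$ be a marked $n$-category and $i\colon X_0\to X$ the inclusion of a full subcategory, whose induced marking is that of $X_0^\natural$. Suppose that
\begin{rome}
\item the marked cells of $X$ of dimension $\geq2$ are reversible,
\item $g_*\colon X(z,y)\to X(z,y')$ is an equivalence for every marked $1$-cell $g\colon y\to y'$ and every $z\in X_0$,
\item every object of $X$ is the target of a marked $1$-cell with source in $X_0$.
\end{rome}
Then $i$ is a weak equivalence in $\nCat^+$.
\end{lem}

\begin{proof}
The hypotheses are inherited by a cofibrant replacement of $X$ and the preimage of $X_0$ in it, so we may assume that $X$ is cofibrant. Let $P\subseteq\Ar(X)$ be the full subcategory on the marked $1$-cells with source in $X_0$. By Lemma~\ref{lem:Ar}(i), the functor $\mathsf t\colon P\to X$ is a trivial fibration, and so it has a section $\sigma$. Define $r\colon X\to X_0$ by $ir=\mathsf s\sigma$.

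We claim that $r$ is marked. In dimensions $\geq2$ this follows from (i). For a marked $1$-cell $g\colon y\to y'$, the cell $\sigma(g)$ shows that $\sigma(y')\,r(g)\sim g\,\sigma(y)$. By (ii), the functors $hX(z,-)$ with $z\in X_0$ invert $g$, $\sigma(y)$ and $\sigma(y')$. Hence they invert $r(g)$, which is therefore reversible.

The functor $\sigma i$ lands in $\Ar^\sim(X_0)$, so $ri=1$ in $\Ho(\nCat)$ by Lemma~\ref{lem:Ar}(ii). Every element of $[X,Z^\natural]^+$ is represented by a marked functor $\phi$. The functor $\Ar(\phi)\sigma$ lands in $\Ar^\sim(Z)$, so $\phi ir=\phi$ in $\Ho(\nCat)$. Thus $r^*$ is inverse to $i^*\colon[X,Z^\natural]^+\to[X_0,Z^\natural]^+$.
\end{proof}

\begin{lem}\label{lem:fibrewise}
A marked functor $g\colon E\to E'$ between cart-marked fibrations over $\cC$ is an equivalence if and only if every $g_c\colon E_c\to E'_c$ is one.
\end{lem}

\begin{proof}
An equivalence between equifibrations restricts to equivalences of fibres. Conversely, if all $g_c$ are equivalences, then $g$ is surjective on objects up to $\sim$. Moreover, $E(z,y)$ is the coproduct of the $E(z,y)_h$ for $h\colon c=pz\to py$. Let $f\colon x\to y$ be a cartesian lift of $h$. Applying \eqref{eq:fibre} to $f$ and $gf$ identifies $E(z,y)_h\to E'(gz,gy)_h$, up to equivalence, with the equivalence $E_c(z,x)\to E'_c(gz,gx)$.
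\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $X$ be cofibrant, let $G$ be level-wise fibrant, and consider a map $X\to\Gr G$. It extends along a trivial cofibration $X\to E$ into a cart-marked fibration, and $\cT_\cC X\to\cT_\cC E$ is a weak equivalence by the proof of Proposition~\ref{prop:quillen}. So we may assume that $X=E$.

The objects $(1_c,z)$ span a full subcategory of $\cT_\cC E(c)$, which is $E_c^\natural$ by Lemma~\ref{lem:rev}. The hom from $(1_c,z)$ to $(h,y)$ is $E(z,y)_h$. The three hypotheses of Lemma~\ref{lem:coreflective} thus hold by Lemma~\ref{lem:rev}, by \eqref{eq:fibre}, and by the existence of cartesian lifts. So the first map in
\[ E_c^\natural\to\cT_\cC E(c)\to Gc \]
is a weak equivalence. The composite is the map induced on fibres by $E\to\Gr G$. By Lemmas~\ref{lem:we}(ii) and~\ref{lem:fibrewise}, $\cT_\cC E\to G$ is a weak equivalence if and only if $E\to\Gr G$ is. Hence $\cT_\cC\dashv\Gr$ is a Quillen equivalence.

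The forgetful functor $U$ preserves trivial fibrations, and it preserves fibrations by (A1). A morphism $Z\to Z'$ of $\Ho(\nCat)$ is represented by a span whose left leg is a trivial fibration. This leg reflects reversible cells and the other leg preserves them, so $[Z^\natural,Z'^\natural]^+=[Z^\flat,Z'^\natural]^+$. Thus $Z^\flat\to Z^\natural$ is a fibrant replacement. It follows that, for $G$ level-wise fibrant, a map $F^\flat\to G$ is a weak equivalence exactly when $F\to UG$ is a level-wise equivalence. So $(-)^\flat\dashv U$ is a Quillen equivalence, and the composite of the derived functors sends $F$ to $\Gr F^\natural=\Grp F$.
\end{proof}

\begin{rem}\label{rem:zigzag}
For $n=1$, the functor $(-)^\natural$ is right Quillen, with left adjoint given by localization, and we obtain \cite[Theorem B]{MS}. For $n\geq2$ it does not preserve pullbacks. To see this, take the free category on $f\colon0\to1$ and $g,g'\colon1\to0$, and add a unique $2$-cell between any two parallel $1$-cells. Then $f$ is reversible in the locally full subcategories generated by $\{f,g\}$ and by $\{f,g'\}$, but not in their intersection.
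\end{rem}

\section{Obstructions: higher dimensions}\label{sec:obs1}

We now show that for $n\geq3$ there is no model structure for cartesian fibrations. The obstruction comes from the interchange law: adjoining a weak inverse to a $2$-cell can create a relation between $3$-cells that were independent.

Let $A=\mathbb Z/2$. We write $BA$ for $A$ viewed as a category with one object, and $B^3A$ for the $3$-category with a single cell in each dimension $\leq2$, whose $3$-cells are the elements of $A$ and whose compositions are all given by addition.

\begin{constr}
Let $L$ be the free category on the graph $s\to r\rightleftarrows t$, and let $\Lambda\subseteq L$ be the subcategory generated by $s\to r\leftarrow t$. Let $M$ be the $2$-category with objects $x,y$ and
\[ M(x,x)=BA,\qquad M(x,y)=L\times BA,\qquad M(y,y)=D_0,\qquad M(y,x)=\emptyset, \]
where horizontal composition is addition in $A$. Let $\overline M$ be the quotient identifying the $2$-cells $(\lambda,0)$ and $(\lambda,1)$ for every $\lambda\neq1_r$. This is a congruence, since $1_r$ has no non-trivial factorization in $L$.

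Let $Z'$ and $Z$ be the $3$-categories obtained from $M$ and $\overline M$, respectively, by placing a unique $3$-cell between any two parallel $2$-cells. The quotient map $Z'\to Z$ is a trivial fibration.

Let $X\subseteq\overline M$ be the sub-$2$-category obtained by requiring $\lambda\in\Lambda$, and mark its $2$-cell $\rho\colon t\Rightarrow r$. This cell is reversible in $Z$, so we may form the pullback
\[ X'=X\times_{Z^\natural}Z'^\natural. \]
The $3$-cells of $X'$ from $x$ to $y$ are the triples $(\lambda;a,b)\colon(\lambda,a)\Rrightarrow(\lambda,b)$ with $\lambda\in\Lambda$ and $a,b\in A$, subject to $a=b$ when $\lambda=1_r$. All other $3$-cells are identities.
\end{constr}

\begin{lem}
There is a functor $\xi\colon X'\to B^3A$ which sends $(\lambda;a,b)$ to $b-a$ if $\lambda$ has source $s$, and sends all other $3$-cells to $0$.
\end{lem}

\begin{proof}
Additivity under $\ast_2$ is clear, and $\ast_0$ only adds a common element to $a$ and $b$. Consider a composite $(\lambda';a',b')\ast_1(\lambda;a,b)=(\lambda'\lambda;a+a',b+b')$. If $\lambda$ has source $s$, then either $\lambda'$ has source $s$, or $\lambda'=1_r$ and $a'=b'$. Otherwise, none of $\lambda,\lambda',\lambda'\lambda$ has source $s$. In each case $\xi$ is additive.
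\end{proof}

The following implies Theorem~\ref{thmC}(1).

\begin{theorem}\label{thm:nomodel}
Let $n\geq3$ and let $\cC$ be non-empty. There is no model structure on $\nCat^+_{/\cC}$ in which the fibrant objects are the cart-marked fibrations, and a map between fibrant objects is a trivial fibration exactly when its underlying functor is one.
\end{theorem}

\begin{proof}
Suppose that there is one. Place $X$ and $X'$ over a fixed object of $\cC$. By Lemma~\ref{lem:rev}, $\cC\times Y^\natural$ is fibrant for every $n$-category $Y$. The map $X'\to X$ is a pullback of $\cC\times Z'^\natural\to\cC\times Z^\natural$, so it is a trivial fibration of the model structure.

Choose a fibrant replacement $X\to E$, and factor the weak equivalence $X'\to E$ as a trivial cofibration $X'\to E'$ followed by a trivial fibration $\pi\colon E'\to E$. The underlying functor of $\pi$ is a folk trivial fibration. All cells of the fibrant object $\cC\times(B^3A)^\natural$ are marked, so $\xi$ extends to a functor $\xi\colon E'\to B^3A$.

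Let $\alpha\colon1_x\Rightarrow1_x$ be the non-identity $2$-cell of $X'(x,x)$, and consider
\[ \Theta_s=(1_s;1,0)\colon s\alpha\Rrightarrow1_s,\qquad\Theta_t=(1_t;1,0)\colon t\alpha\Rrightarrow1_t. \]
We keep the same names for the images of these cells in $E'$. Both $\Theta_s$ and $\Theta_t$ become identities in $X$, and hence $\pi$ sends them to identities.

The image of $\rho$ in $E$ is cartesian and lies over an identity, so it is reversible. Thus $E$ contains a $2$-cell $\pi s\Rightarrow\pi t$, which lifts to some $\sigma\colon s\Rightarrow t$ in $E'$. By the interchange law,
\[ \sigma\ast_1s\alpha=\sigma\ast_0\alpha=t\alpha\ast_1\sigma. \]
So the $3$-cells $\sigma\ast_1\Theta_s$ and $\Theta_t\ast_1\sigma$ are parallel. As $\pi$ sends both to the identity of $\pi\sigma$, they are related by $\sim$. But $\xi$ sends them to $1$ and $0$, and distinct $3$-cells of $B^3A$ are not related by $\sim$.
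\end{proof}

\begin{cor}
The folk model structure on $\nCat$ is not left proper for $3\leq n\leq\omega$.
\end{cor}

\begin{proof}
In Section~\ref{sec:model}, the hypothesis $n\leq2$ was used only through left properness. If the latter held, we would obtain a model structure contradicting Theorem~\ref{thm:nomodel}.
\end{proof}

\section{Obstructions: higher bases}\label{sec:obs2}

Finally, we prove Theorem~\ref{thmC}(2). We first recall the Grothendieck construction over a $2$-category; for $n=2$ it is that of \cite[\S2.2]{Buckley}, up to the direction of $2$-cells.

\begin{defn}
Let $\cC$ be a $2$-category and $F\colon\cC^\op\to\nCat$ a $2$-functor, so that each $2$-cell $\tau\colon f\Rightarrow f'$ gives a strict natural transformation $\tau^*\colon f^*\Rightarrow f'^*$. The objects and $1$-cells of $\Gr F$ are as in Definition~\ref{def:groth}. For $k\geq2$, a $k$-cell with $1$-source $(f,\psi)\colon(c,x)\to(d,y)$ and $1$-target $(f',\psi')$ is a pair $(\tau,\gamma)$, where $\tau\colon f\Rightarrow f'$ and $\gamma$ is a $k$-cell of $Fc$ with $1$-source $\tau^*_y\psi$ and $1$-target $\psi'$. The compositions are
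\begin{align*}
(\tau',\gamma')\ast_0(\tau,\gamma)&=(\tau'\tau,\ f'^*(\gamma')\gamma),\\
(\tau',\gamma')\ast_1(\tau,\gamma)&=(\tau'\ast_1\tau,\ \gamma'\ast_1(\tau'^*_y\gamma)),
\end{align*}
and higher compositions are computed in the second coordinate.
\end{defn}

We call a cartesian fibration $E\to\cC$ \textbf{strictifiable} if it is isomorphic to some $\Gr F$ in $\Ho(\nCat_{/\cC})$. As $E$ is fibrant, there is then a span over $\cC$
\begin{equation}\label{eq:span}
\Gr F\xleftarrow{\ q\ }Y\xrightarrow{\ w\ }E
\end{equation}
in which $q$ is a trivial fibration and $w$ is an equivalence. In both examples below, we lift cells along $q$ and use that parallel cells identified by $q$ have images under $w$ related by $\sim$.

\begin{prop}\label{prop:ex2}
Let $n\geq2$ and $\cC=\Tri(BA\to D_0)$, where $A=\mathbb Z/2$. There is a cartesian fibration of finite $2$-categories $E\to\cC$ which is not strictifiable.
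\end{prop}

\begin{proof}
Explicitly, $\cC$ is generated by $1$-cells $f\colon0\to1$ and $u\colon1\to2$ and a $2$-cell $\tau\colon f\Rightarrow f$, subject to $\tau\ast_1\tau=1_f$ and $u\tau=1_{uf}$. Let $E$ have one object $e_i$ over each $i$, and non-empty homs
\begin{align*}
E(e_0,e_0)&=BA, & E(e_0,e_1)&=B(A\times A), & E(e_0,e_2)&=BA,\\
E(e_1,e_1)&=A, & E(e_1,e_2)&=A, & E(e_2,e_2)&=D_0,
\end{align*}
where those in the second row are discrete. Precomposition with $E(e_0,e_0)$ is addition in the first coordinate, and precomposition with $E(e_1,e_1)$ is addition. Using the ring structure of $A$, we set
\[ g\ast_0(a,b)=(a+gb,b),\qquad k\ast_0(a,b)=a+kb \]
for $g\in E(e_1,e_1)$ and $k\in E(e_1,e_2)$. These operations are associative. The projection to $\cC$ sends $(a,b)$ to $\tau^b$. It is an equifibration, all $2$-cells are invertible, and the maps $\kappa$ of all $1$-cells are isomorphisms; for instance, $\kappa_{k,e_0}$ is $(a,b)\mapsto(a+kb,b)$. So every cell is cartesian, and $E\to\cC$ is a cartesian fibration.

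Suppose given a span \eqref{eq:span}. Choose an object $\tilde z$ of $Y$ over $2$, write $q\tilde z=(2,z)$, and put $y=u^*z$ and $x=f^*y$. Since $\tau^*_y=(u\tau)^*_z$ is an identity, the $1$-cell $(f,1_x)\colon(0,x)\to(1,y)$ has an endomorphism $\theta=(\tau,1)$. For every $1$-cell $(u,\psi)\colon(1,y)\to(2,z)$, the whiskering $(u,\psi)\theta=(u\tau,1_{f^*\psi})$ is an identity.

Lift $(0,x)$, $(1,y)$, $(f,1_x)$ and $\theta$ along $q$, obtaining an endomorphism $\tilde\theta$ of a $1$-cell $\tilde x\to\tilde y$. Then $w\tilde\theta=(a,1)$ for some $a$. For every $k\colon\tilde y\to\tilde z$, the cell $k\tilde\theta$ is parallel to an identity and has the same image under $q$, so $a+w(k)=0$. Since $w$ is an equivalence, $w(k)$ takes both values in $A$. This is a contradiction.
\end{proof}

This base is cofibrant in $2\Cat$ by Construction~\ref{constr:tri}, since $\emptyset\to BA\to D_0$ are cofibrations in $\Cat$. This settles Theorem~\ref{thmC}(2) for $n=2$. The next result settles the remaining cases.

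\begin{prop}\label{prop:ex3}
Let $n\geq3$. There is a cartesian fibration of finite $3$-categories $E\to D_2$ which is not strictifiable.
\end{prop}

\begin{proof}
Write $\tau\colon f\Rightarrow g\colon0\to1$ for the generator of $\cC=D_2$, and let $G=\mathbb Z/3$.

\emph{The fibration.} Let $\cM$ be the strict monoidal groupoid with objects $\epsilon=\pm1$, whose morphisms are the automorphisms $(\epsilon,a)$ for $a\in G$, composed by addition, and with
\[ (\epsilon,a)\otimes(\epsilon',a')=(\epsilon\epsilon',a+\epsilon a'). \]
Let $\cN$ be the groupoid with object set $G$ and a unique morphism between any two objects, monoidal under addition. The formula $\delta(i\to j)=(1,j-i)$ defines a strict monoidal functor $\delta\colon\cN\to\cM$. Let $H$ be the $2$-category with objects $o,o'$ and
\[ H(o,o)=\cN,\qquad H(o,o')=H(o',o')=\cM,\qquad H(o',o)=\emptyset, \]
where composition is given by the tensor products and by $\delta$. Its full subcategory on $o'$ is denoted by $B\cM$.

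Let $E$ have objects $x_0,y_0$ over $0$ and $e_0$ over $1$, and non-empty homs
\begin{gather*}
E(x_0,x_0)=E(y_0,y_0)=E(y_0,e_0)=D_0,\\
E(x_0,y_0)=B\cM,\qquad E(x_0,e_0)=H,\qquad E(e_0,e_0)=BG.
\end{gather*}
Composition with the $1$-cell $y_0\to e_0$ is the inclusion $B\cM\to H$. An element $i\in G$ acts on $H$ as the transformation of the identity functor with component $i\in\cN$ at $o$ and identity component at $o'$. This is strictly natural, because $\cN$ is strictly commutative and $\delta$ sends every object to the unit. The action is trivial on $B\cM$, so $E$ is a $3$-category. The projection to $D_2$ sends $o$ to $f$, and sends $o'$ and $y_0\to e_0$ to $g$.

It is an equifibration, since the reversible cells of $D_2$ are identities. Every cell of dimension $\geq2$ is cartesian: those over identities are reversible, and precomposition with any $o\to o'$ is an isomorphism $H(o',o')\to H(o,o')$. The cartesian $1$-cells are the identities, the cell $y_0\to e_0$ over $g$, and the cell $o$ over $f$; for the last one we use that $\cN$ is contractible. Hence $E\to D_2$ is a cartesian fibration.

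\emph{Two relations.} Suppose given a span \eqref{eq:span}. As $w$ is an equivalence, there are an object $e$ of $Y$ and a $2$-cell $\alpha\colon1_e\Rightarrow1_e$ with $we=e_0$ and $w\alpha=1\in G$. Regard $qe$ and $q\alpha$ as cells of $F1$. Lift successively along $q$
\begin{itemize}[leftmargin=1.1cm]
\item the objects $f^*qe$ and $g^*qe$ of $F0$, to objects $x$ and $y$,
\item the $1$-cells $(f,1)$, $(g,1)$ and $(1_0,\tau^*_{qe})$, to $\bar f\colon x\to e$, $\bar g\colon y\to e$ and $t\colon x\to y$,
\item the $2$-cells $(\tau,1)$, $f^*q\alpha$ and $g^*q\alpha$, to $\bar\tau\colon\bar f\Rightarrow\bar gt$, $\alpha_x\colon1_x\Rightarrow1_x$ and $\alpha_y\colon1_y\Rightarrow1_y$.
\end{itemize}
There are $3$-cells
\[ \Phi\colon\alpha\bar f\Rrightarrow\bar f\alpha_x,\qquad\Psi\colon\alpha\bar g\Rrightarrow\bar g\alpha_y,\qquad\Theta\colon t\alpha_x\Rrightarrow\alpha_yt \]
which $q$ sends to identities. Indeed, $q$ identifies the source and target of each: for the first two by the definition of composition in $\Gr F$, and for the third by strict naturality of $\tau^*$. For every $2$-cell $\sigma\colon t\Rightarrow t$ of $Y$, we then have
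\begin{align}
(\bar g\Theta\ast_1\bar\tau)\ast_2(\bar\tau\ast_1\Phi)&\sim\Psi t\ast_1\bar\tau,\label{eq:rel1}\\
\sigma\ast_1\Theta&\sim\Theta\ast_1\sigma.\label{eq:rel2}
\end{align}
To see this, note that by interchange both sides of \eqref{eq:rel1} go from $\alpha\ast_0\bar\tau$ to $\bar g\alpha_yt\ast_1\bar\tau$, the left one passing through $\bar\tau\ast_0\alpha_x$. Both sides of \eqref{eq:rel2} go from $\sigma\ast_0\alpha_x$ to $\alpha_y\ast_0\sigma$. All four cells are sent to identities by $q$. Since $E$ is a $3$-category, $w$ turns both relations into equalities.

\emph{The contradiction.} The only $1$-cell of $E$ over $f$ is $o$, so $w\bar f=o$ and $wx=x_0$. In $\Gr F$, composition with $q\bar g$ identifies the endomorphisms of $qy$ with the part of the hom from $qy$ to $qe$ lying over $g$. Transporting along $q$ and $w$ gives an equivalence $E(wy,wy)\to E(wy,e_0)_g$. As $B\cM$ is not equivalent to $D_0$, this forces $wy=y_0$.

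It follows that $w\alpha_x$, $w\alpha_y$ and $w\Psi$ are identities, that $w\Phi$ is the morphism $1\to0$ of $\cN$, and that $w\Theta=(1,\theta)$ for some $\theta\in G$. Write $w\bar\tau=\epsilon$. The left side of \eqref{eq:rel1} is sent to the composite of
\[ (\epsilon,0)\otimes(1,-1)=(\epsilon,-\epsilon)\qquad\text{and}\qquad(1,\theta)\otimes(\epsilon,0)=(\epsilon,\theta), \]
and the right side is sent to an identity. So $\theta=\epsilon\neq0$. On the other hand, since $w$ is an equivalence, we can choose $\sigma$ with $w\sigma=-1$. Then \eqref{eq:rel2} gives $-\theta=\theta$, so $\theta=0$ in $\mathbb Z/3$, a contradiction.
\end{proof}

\begin{rem}
These examples show that the dimension bound on the base in Theorem~\ref{thmB} is optimal. They do not determine the individual higher-dimensional bases over which every cartesian fibration is strictifiable, and we leave this question open.
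\end{rem}

\begin{thebibliography}{GMSV}

\bibitem[AS]{AS} F.~Abell\'an and W.~H. Stern, \emph{2-Cartesian fibrations II: A Grothendieck construction for $\infty$-bicategories}, arXiv:2201.09589.

\bibitem[BaW]{BW} M.~Batanin and D.~White, \emph{Left Bousfield localization without left properness}, J. Pure Appl. Algebra 228 (2024); arXiv:2001.03764.

\bibitem[BeW]{BeW} J.~Beardsley and L.~Z. Wong, \emph{The enriched Grothendieck construction}, Adv. Math. 344 (2019); arXiv:1804.03829.

\bibitem[Buc]{Buckley} M.~Buckley, \emph{Fibred 2-categories and bicategories}, J. Pure Appl. Algebra 218 (2014); arXiv:1212.6283.

\bibitem[DI]{DI} D.~Dugger and D.~C. Isaksen, \emph{Weak equivalences of simplicial presheaves}, Contemp. Math. 346 (2004).

\bibitem[FHM]{FHM} S.~Fujii, K.~Hoshino, and Y.~Maehara, \emph{$\omega$-equifibrations between strict and weak $\omega$-categories}, arXiv:2511.09849.

\bibitem[GH]{GH} D.~Gepner and H.~Heine, \emph{Fibrations in oriented category theory}, arXiv:2607.18418.

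\bibitem[GMSV]{GMSV} L.~Guetta, L.~Moser, M.~Sarazola, and P.~Verdugo, \emph{Fibrantly-transferred model structures}, preprint (2023).

\bibitem[HL]{HL} S.~Henry and F.~Loubaton, \emph{An inductive model structure for strict $\infty$-categories}, arXiv:2301.11424.

\bibitem[Lac]{Lack} S.~Lack, \emph{A Quillen model structure for 2-categories}, $K$-Theory 26 (2002), with a correction in \emph{A Quillen model structure for bicategories}, $K$-Theory 33 (2004).

\bibitem[LMW]{LMW} Y.~Lafont, F.~M\'etayer, and K.~Worytkiewicz, \emph{A folk model structure on omega-cat}, Adv. Math. 224 (2010); arXiv:0712.0617.

\bibitem[Lou]{Loubaton} F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, preprint (2024).

\bibitem[Lur]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[M\'et]{Metayer} F.~M\'etayer, \emph{Resolutions by polygraphs}, Theory Appl. Categ. 11 (2003).

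\bibitem[MS]{MS} L.~Moser and M.~Sarazola, \emph{A model structure for Grothendieck fibrations}, arXiv:2306.11076.

\bibitem[Nui]{Nuiten} J.~Nuiten, \emph{On straightening for Segal spaces}, Compos. Math. 160 (2024).

\end{thebibliography}

\end{document}
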